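\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ww}{\bm{w}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\FF}{\bm{F}}
\newcommand{\UU}{\bm{U}}
\newcommand{\Hs}{\mathbf{H}_\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

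\begin{document}

\title[The HVBK System with an Inviscid Superfluid]
{Global Solutions to the Two-Dimensional HVBK System\\ with an Inviscid Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hall-Vinen-Bekarevich-Khalatnikov (HVBK) model of superfluid helium on the two-dimensional torus, with or without rotation. The model couples the Navier-Stokes and Euler equations through a friction force proportional to the superfluid vorticity. Its global solvability has been known only after adding a viscosity to the superfluid, and we remove this regularization. Every initial datum of finite energy whose superfluid vorticity is a finite measure, of arbitrary sign, generates a global entropy solution. Both vorticities become bounded instantly, with a bound determined by the initial energy. When the absolute superfluid vorticity is bounded and of one sign, and the normal velocity is in $H^1$, the solution is unique. It is then smooth for smooth data of any size. Without the sign condition, the vorticity can lose continuity at once. Under rotation, all entropy solutions relax exponentially to a common uniform motion. The proofs rest on an entropy estimate that replaces the missing viscosity and on a damping inequality for the oscillations of the vorticity.
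\end{abstract}

\maketitle

\section{Introduction}

Below the lambda point, liquid helium behaves as two interpenetrating fluids. The normal component is viscous. The superfluid component has no viscosity, and it can rotate only by forming quantized vortex lines. These lines scatter the excitations that make up the normal fluid, so the two components exchange momentum wherever vortices are present. On scales larger than the distance between the lines, this is described by the equations of Hall and Vinen \cite{HV} and of Bekarevich and Khalatnikov \cite{BK}. They are the standard macroscopic model for rotating helium, for superfluid turbulence and for the interior of neutron stars (see, e.g., \cite{PMGO,SGP,vEM,ZDLD}).

Consider a planar, isothermal and incompressible flow, observed in a frame that rotates with constant angular velocity $\Omega$. Let $\uu$ and $\vv$ be the velocities of the normal fluid and of the superfluid, and let $\rho_n,\rho_s>0$ be their constant densities. The relative velocity and the absolute vorticities are
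$$
\ww=\uu-\vv,\qquad \eta=2\Omega+\curl\uu,\qquad \zeta=2\Omega+\curl\vv.
$$
The vortex lines are straight, so the terms due to their curvature are absent. The HVBK system on the torus $\T=\mathbb{R}^2/\mathbb{Z}^2$ is then
\begin{equation}\label{HVBK}
\begin{cases}
\partial_t\uu+\uu\cdot\nabla\uu+2\Omega\uu^\perp-\nu\Delta\uu+\nabla p_n=-\lambda\FF,\\
\partial_t\vv+\vv\cdot\nabla\vv+2\Omega\vv^\perp+\nabla p_s=\FF,\\
\dv\uu=\dv\vv=0,\\
\FF=\alpha|\zeta|\ww-\beta\zeta\ww^\perp,
\end{cases}
\quad\text{in }\T\times(0,\infty),
\end{equation}
with the initial conditions
\begin{equation}\label{IC}
\uu(\cdot,0)=\uu_0,\qquad \vv(\cdot,0)=\vv_0.
\end{equation}
Here $\ww^\perp=(-w_2,w_1)$, $\nu>0$ is the viscosity of the normal fluid and $\lambda=\rho_s/\rho_n$. The force $\FF$ is the mutual friction, with coefficients $\alpha>0$ and $\beta\in\mathbb{R}$ (the latter is often written $\alpha'$). A reflection of the plane reverses the signs of $\Omega$, $\eta$ and $\zeta$, so we assume $\Omega\geq0$.

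Smooth solutions satisfy the energy law
\begin{equation}\label{EL}
\ddt E(\uu,\vv)+\nu\int_{\T}|\nabla\uu|^2\dd x+\lambda\alpha\int_{\T}|\zeta||\ww|^2\dd x=0,
\qquad
E(\uu,\vv)=\frac12\int_{\T}|\uu|^2+\lambda|\vv|^2\dd x.
\end{equation}
Taking the curl in \eqref{HVBK}, we find
\begin{align}
&\partial_t\eta-\nu\Delta\eta=\dv(\lambda\FF^\perp-\eta\uu),\label{eta}\\
&\partial_t\zeta+\dv(\zeta\vb+|\zeta|\va)=0,\label{zeta}
\end{align}
where
\begin{equation}\label{ab}
\va=\alpha\ww^\perp,\qquad \vb=\vv+\beta\ww,\qquad \dv\va=\alpha(\zeta-\eta),\qquad \dv\vb=0.
\end{equation}
The friction is thus not a lower-order perturbation of the Euler equations. It turns the transport equation for the vorticity into a nonlinear conservation law. Positive vortices move with velocity $\vb+\va$ and negative ones with velocity $\vb-\va$. Neither field is divergence free, and the normal fluid can compress the vortices. Moreover, the energy law gives no bound on $\nabla\vv$, and the term $|\zeta|$ is not continuous under weak convergence.

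These difficulties are usually avoided by giving the superfluid an artificial viscosity $\eps>0$. The second equation of \eqref{HVBK} is then replaced by
\begin{equation}\label{visc}
\partial_t\vv+\vv\cdot\nabla\vv+2\Omega\vv^\perp-\eps\Delta\vv+\nabla p_s=\FF.
\end{equation}
This is common in simulations in periodic boxes, with $\eps$ much smaller than $\nu$ (see \cite{ZDLD}).

The mathematical literature on the HVBK system is small. Jayanti and Trivisa \cite{JT} proved global well-posedness in $\mathbb{R}^2$ for regular data when both fluids are viscous. Jayanti \cite{J} constructed local analytic solutions in three dimensions when both are inviscid. To our knowledge, no global existence theorem for large data is available for the system \eqref{HVBK} itself, and it has not been known whether the solutions of the regularized system approach solutions of \eqref{HVBK} as $\eps\to0$.

More is known about the mean-field model of superconducting vortices introduced in \cite{CRS,E}. It is a single equation of the type \eqref{zeta}, with no normal fluid. For vortices of one sign we refer to \cite{Du,LZ,SV}. In that model the mutual repulsion of the vortices acts as a quadratic damping, which gives a universal bound of order $1/t$ on their density. Vortices of both signs were studied in \cite{AMS,MZ}. For conservation laws with a similar nonlocal drift, entropy solutions with bounded data were constructed in \cite{CE,PD}. In all these models the drift is determined by the density alone. In \eqref{HVBK} it also depends on a Navier-Stokes flow, which is in turn forced by $|\zeta|\ww$.

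Our purpose is to develop a global theory for \eqref{HVBK}-\eqref{IC} with no smallness assumption on the data or on the coefficients. We prove the following results.
\begin{itemize}
\item[(1)] A global entropy solution exists whenever the energy is finite and the initial vorticity $\zeta_0$ is a finite signed measure. It is a vanishing viscosity limit, and its vorticities are bounded for $t>0$ (Theorem \ref{weak}). Vortex sheets of arbitrary sign are included, whereas Delort's theorem \cite{De} for the Euler equations requires a sign condition.
\item[(2)] If $0\leq\zeta_0\in L^\infty$ and $\uu_0\in H^1$, the solution is unique, and it is smooth for all time if the data are smooth (Theorem \ref{strong}). The sign condition means that all the vortices turn in the same direction as the frame.
\item[(3)] The sign condition cannot be dropped from the regularity statement. For a normal fluid initially at rest and an analytic $\vv_0$, a classical solution exists if and only if $\zeta_0\geq0$ (Theorem \ref{shock} and Remark \ref{iff}).
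\item[(4)] If $\Omega>0$, every entropy solution converges exponentially to a common uniform motion of the two fluids (Theorem \ref{long}).
\end{itemize}

Let us describe the main points of the proofs. The entropy $\int|\zeta|\ln(1+|\zeta|)\dd x$ is dissipated at a rate comparable to $\|\zeta\|_{L^2}^2$, and its production is controlled by the viscous term in \eqref{EL}. The superfluid therefore gains the regularity $L^2_tH^1_x$ of a viscous fluid, and a bootstrap leads to bounded vorticities.

The main work is to pass to the limit in $|\zeta|$. We double the variables as in Kru\v{z}kov \cite{K} and use Young measures as in DiPerna \cite{Di}. In the spirit of \cite{L,MZ,PD}, we then derive an evolution inequality for the oscillations of the approximating sequence. The normal vorticity cancels from this inequality, and what remains is a damping at a rate equal to the local density of vortices. This is useful for measure data, for which there is no strong convergence at $t=0$ to propagate. The density is large near the singular part of $\zeta_0$, and the damping prevents oscillations from leaving that set.
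\smallskip

\textbf{Plan of the paper.} Section \ref{S2} fixes the notation and collects some tools. Entropy solutions are constructed in Section \ref{S3}. Section \ref{S4} deals with uniqueness, regularity and loss of continuity, and Section \ref{S5} with the long-time behavior. Section \ref{S6} lists the questions that we leave open. Appendix \ref{App} contains the differential inequalities used in the proofs.

\section{Preliminaries}\label{S2}

\subsection{Function spaces}
We write $\|\cdot\|_r$ for the norm of $L^r(\T)$ and $\overline f$ for the mean of $f$. Integrals without a specified domain are taken over $\T$, which has measure one. The space of divergence-free fields in $L^2(\T)$ is denoted by $\Hs$. The space of finite signed measures on $\T$, with the total variation norm, is denoted by $\mathcal M$. We set $s^\pm=\max\{\pm s,0\}$ and $\sgn0=0$, and $j_\delta=\delta^{-2}j(\cdot/\delta)$ is a standard nonnegative mollifier. Note that $\overline\eta=\overline\zeta=2\Omega$, and that $\|\nabla\vv\|_2=\|\curl\vv\|_2$ when $\dv\vv=0$.

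The initial energy is $E_0=E(\uu_0,\vv_0)$. The positive constants $C$ and $c$ may change from line to line. They may always depend on $\nu,\lambda,\alpha,\beta,\Omega$, and they never depend on $\eps$.

\subsection{Analytic tools}
Let $2\leq r<\infty$, $0<t\leq1$ and $\dv\vv=0$. We use the Gagliardo-Nirenberg, Calder\'on-Zygmund and Beale-Kato-Majda inequalities (see \cite{BKM,MB}) and two heat kernel bounds:
\begin{align}
&\|f\|_r\leq C\sqrt r\,\|f\|_2^{2/r}\|f\|_{H^1}^{1-2/r},\label{GN}\\
&\|\nabla\vv\|_r\leq Cr\|\curl\vv\|_r,\label{CZ}\\
&\|\nabla\vv\|_\infty\leq C\delta\ln\big(e+\delta^{-1}\|\curl\vv\|_{H^2}\big)\qquad\text{if }\|\curl\vv\|_\infty\leq\delta,\label{BKM}\\
&\|e^{\nu t\Delta}f\|_\infty\leq Ct^{-1/2}\|f\|_2,\qquad
\|e^{\nu t\Delta}\dv\vf\|_\infty\leq Ct^{-9/10}\|\vf\|_{5/2}.\label{heat}
\end{align}
The constants are independent of $r$, $t$ and $\delta$. For smooth $f$ and $\vc$ and for $k\in\mathbb{N}$, Moser's calculus inequalities \cite[Chapter 3]{MB} give
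\begin{equation}\label{Moser}
\begin{aligned}
\|f\vc\|_{H^k}&\leq C_k\big(\|f\|_\infty\|\vc\|_{H^k}+\|\vc\|_\infty\|f\|_{H^k}\big),\\
\big|(\dv(f\vc),f)_{H^k}\big|&\leq C_k\big(\|f\|_\infty\|\vc\|_{H^{k+1}}+\|\nabla\vc\|_\infty\|f\|_{H^k}\big)\|f\|_{H^k}.
\end{aligned}
\end{equation}

The next lemma is a periodic form of an end-point product estimate of Giorgini, Grasselli and Wu \cite[Section 2]{GGW}.

\begin{lemma}\label{prod}
For $f\in H^1(\T)$ and $g\in L^2(\T)$,
$$
\int|fg|\dd x\leq C\|f\|_{H^1}(1+\|g\|_1)\ln^{\frac12}(e+\|g\|_2).
$$
\end{lemma}
\begin{proof}
By H\"older's inequality and \eqref{GN}, the integral is at most $C\sqrt r\|f\|_{H^1}\|g\|_1^{1-2/r}\|g\|_2^{2/r}$. Take $r=2\ln(e+\|g\|_2)$.
\end{proof}

We also need Kato's inequality. Let $L=\sum_ic_i\partial_{x_i}^2$ with constants $c_i>0$. Let $f$ and $g$ be locally integrable functions of space and time, and let $\mu$ be a Radon measure. Then, in the sense of distributions,
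\begin{equation}\label{Kato}
Lf=g+\mu\quad\Longrightarrow\quad L|f|\geq\sgn(f)g-|\mu|.
\end{equation}
This follows by mollifying $f$ and approximating $|s|$ by $(\kappa^2+s^2)^{1/2}$.

Finally, we recall the commutator lemma of DiPerna and Lions \cite[Section II.1]{DL} and the resulting chain rule.

\begin{lemma}\label{DPL}
Let $O\subset\T\times\mathbb{R}$ be open and $f\in L^\infty_{\rm loc}(O)$.
\begin{itemize}
\item[(1)] Let $\vc\in H^1_{\rm loc}(O)$, and let the subscript $n$ denote mollification in $(x,t)$ at scale $1/n$. Then $\dv(f_n\vc)-\dv(f\vc)_n\to0$ in $L^1_{\rm loc}(O)$.
\item[(2)] Let $\vc,\nabla\vc\in L^2_{\rm loc}(O)$ and $\partial_tf+\dv(f\vc)=0$ in $O$. Then, for every $S\in C^1(\mathbb{R})$,
$$
\partial_tS(f)+\dv(S(f)\vc)=\big(S(f)-fS'(f)\big)\dv\vc\quad\text{in }O.
$$
\end{itemize}
\end{lemma}

\section{The HVBK System: Weak Solutions}\label{S3}

To a function $S\in C^2(\mathbb{R})$ we associate
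\begin{equation}\label{QG}
Q(s)=\sgn(s)\big(S(s)-S(0)\big),\qquad G(s)=|s|S'(s)-Q(s)=\int_0^s|r|S''(r)\dd r.
\end{equation}

\begin{definition}\label{def}
Let $\uu_0,\vv_0\in\Hs$ and $\zeta_0=2\Omega+\curl\vv_0\in\mathcal M$. A pair $(\uu,\vv)$ is an \emph{entropy solution} of \eqref{HVBK}-\eqref{IC} if the following hold.
\begin{itemize}
\item[(i)] $\uu,\vv\in C([0,\infty);\Hs)$ and \eqref{IC} is satisfied.
\item[(ii)] $\eta,\zeta\in L^\infty(\T\times(\tau,T))$ for all $0<\tau<T$, and $\|\zeta(t)\|_1\leq\|\zeta_0\|_{\mathcal M}$ for all $t>0$.
\item[(iii)] The system \eqref{HVBK} holds in the sense of distributions on $\T\times(0,\infty)$.
\item[(iv)] In the same sense, for every convex $S\in C^2(\mathbb{R})$,
\begin{equation}\label{EI}
\partial_tS(\zeta)+\dv\big(S(\zeta)\vb+Q(\zeta)\va\big)\leq\alpha G(\zeta)(\eta-\zeta).
\end{equation}
\end{itemize}
\end{definition}

For $\eps\in(0,1)$, we denote by $(\uu^\eps,\vv^\eps)$ the solution of the \emph{regularized problem}. This is \eqref{HVBK} with the second equation replaced by \eqref{visc}, and with the initial datum $j_\eps*(\uu_0,\vv_0)$.

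\begin{theorem}[Global entropy solution]\label{weak}
Let $\uu_0,\vv_0\in\Hs$ and $\zeta_0\in\mathcal M$. Then \eqref{HVBK}-\eqref{IC} has an entropy solution with the following properties.
\begin{itemize}
\item[(1)] For every $\tau>0$,
\begin{equation}\label{smoothing}
\sup_{t\geq\tau}\big(\|\eta(t)\|_\infty+\|\zeta(t)\|_\infty\big)\leq C(\tau,E_0).
\end{equation}
\item[(2)] The regularized problem is globally solvable. Along a sequence $\eps\to0$, for all $0<\tau<T$ and $r<\infty$,
$$
(\uu^\eps,\vv^\eps)\to(\uu,\vv)\ \text{ uniformly on }\T\times[\tau,T],\qquad
(\eta^\eps,\zeta^\eps)\to(\eta,\zeta)\ \text{ in }L^r(\T\times(\tau,T)).
$$
\end{itemize}
\end{theorem}

\begin{remark}\label{energy}
By (ii) and \eqref{CZ}, the velocities of an entropy solution are admissible test functions in \eqref{HVBK} for $t>0$. Together with (i), this gives the integrated form of \eqref{EL} on every interval $[0,T]$. Moreover,
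\begin{equation}\label{FL1}
\|\FF\|_1^2\leq C\Big(\int|\zeta||\ww|\dd x\Big)^2\leq C\|\zeta\|_1\int|\zeta||\ww|^2\dd x.
\end{equation}
Hence $\FF\in L^2(0,\infty;L^1(\T))$, and the weak form of \eqref{HVBK} holds up to $t=0$.
\end{remark}

\subsection{Proof of Theorem \ref{weak}: uniform estimates}
In this subsection we omit the superscript $\eps$, and the constants may depend on $E_0$.
\medskip

\textbf{The regularized problem.}
After the Leray projection, the regularized problem is a semilinear heat system. Its nonlinearity is Lipschitz on bounded sets from $W^{1,4}$ to $L^4$. It has a unique solution on a maximal interval $[0,T_\eps)$, and the $W^{1,4}$ norm is unbounded if $T_\eps<\infty$. The data are smooth and $s\mapsto|s|$ is Lipschitz. Parabolic $L^r$ regularity therefore gives
$$
\eta,\zeta\in W^{1,r}(0,T;L^r)\cap L^r(0,T;W^{2,r})\qquad\text{for all }r<\infty,\ T<T_\eps,
$$
which justifies the computations below. Until we have shown that $T_\eps=\infty$, all time intervals are understood to be intersected with $[0,T_\eps)$.

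The vorticity $\eta$ solves \eqref{eta}, and $\zeta$ solves \eqref{zeta} with $\eps\Delta\zeta$ on the right-hand side. The energy law gives
\begin{equation}\label{Eb}
E(\uu(t),\vv(t))+\int_0^t\Big(\nu\|\nabla\uu\|_2^2+\lambda\alpha\int|\zeta||\ww|^2\dd x\Big)\dd t'\leq E_0.
\end{equation}
Multiplying the equation for $\zeta$ by $S'(\zeta)$ and using \eqref{ab} and \eqref{QG}, we obtain
\begin{equation}\label{EIe}
\partial_tS(\zeta)+\dv\big(S(\zeta)\vb+Q(\zeta)\va\big)-\eps\Delta S(\zeta)=\alpha G(\zeta)(\eta-\zeta)-\eps S''(\zeta)|\nabla\zeta|^2.
\end{equation}
By \eqref{Kato}, there is a nonnegative measure $\mu^\eps$ such that
$$
\partial_t|\zeta|+\dv(|\zeta|\vb+\zeta\va)-\eps\Delta|\zeta|=-2\mu^\eps.
$$
We add and subtract the equation for $\zeta$, and we also integrate over $\T\times(0,t)$. With $\vc_\pm=\vb\pm\va$, this gives
\begin{align}
&\partial_t\zeta^\pm+\dv(\zeta^\pm\vc_\pm)-\eps\Delta\zeta^\pm=-\mu^\eps,\label{pm}\\
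&\|\zeta(t)\|_1+2\mu^\eps(\T\times(0,t))\leq\|\zeta_0\|_{\mathcal M}.\label{L1}
\end{align}
The measure $\mu^\eps$ records the annihilation of vortices of opposite signs.
\medskip

\textbf{Entropy estimate.}
We use the entropy
$$
S_0(s)=(1+|s|)\ln(1+|s|)-|s|,\qquad S_0''(s)=\frac1{1+|s|},\qquad G_0(s)=s-\sgn(s)\ln(1+|s|).
$$
It satisfies $0\leq S_0(s)\leq|s|^{3/2}$ and $G_0(s)(r-s)\leq r^2-\frac12s^2+C$ for all $r,s\in\mathbb{R}$. Hence $y=\int S_0(\zeta)\dd x$ obeys
\begin{equation}\label{ent}
y'+\frac\alpha2\|\zeta\|_2^2\leq\alpha\|\eta\|_2^2+C,\qquad y^{4/3}\leq\|\zeta\|_2^2.
\end{equation}
Since $\|\eta\|_2^2=4\Omega^2+\|\nabla\uu\|_2^2$, the integral of $\|\eta\|_2^2$ over any interval of length one is bounded, by \eqref{Eb}. Lemma \ref{ODE1} then gives $y(t)\leq C(1+t^{-3})$. Set
$$
Y=\|\eta\|_2^2+\|\zeta\|_2^2.
$$
Integrating \eqref{ent}, we get
\begin{equation}\label{Yint}
\int_t^{t+1}Y\dd t'\leq C(1+t^{-3})\qquad\text{for all }t>0.
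\end{equation}
By Jensen's inequality, the mean of $\ln(e+Y)$ over $(2^{-n},2^{1-n})$ is at most $Cn$ for each $n\geq1$. Summing over $n$, we find
\begin{equation}\label{logY}
\int_0^1t^{-1/2}\ln(e+Y)\dd t\leq C.
\end{equation}
Only \eqref{Eb} and the integrated entropy inequality were used here. Thus \eqref{Yint} and \eqref{logY} also hold for every entropy solution.
\medskip

\textbf{Enstrophy estimate.}
For $S(s)=|s|^p$ with $p\geq2$ we have $G(s)=(p-1)|s|^{p-1}s$. Hence
\begin{equation}\label{Lp}
\ddt\|\zeta\|_p^p\leq\alpha(p-1)\int|\zeta|^p(|\eta|-|\zeta|)\dd x.
\end{equation}
For $p=2$, Young's inequality bounds the right-hand side by $\frac\alpha3(\|\eta\|_3^3-\|\zeta\|_3^3)$. Testing \eqref{eta} with $\eta$, we obtain
$$
\ddt\|\eta\|_2^2+\nu\|\nabla\eta\|_2^2\leq C\|\zeta\|_3^2\|\ww\|_6^2\leq\frac\alpha6\|\zeta\|_3^3+C\|\ww\|_6^6.
$$
By \eqref{GN} and \eqref{Eb}, we have $\|\ww\|_6^6\leq C(1+Y)^2$ and $\|\eta\|_3^3\leq C\|\eta\|_2^2\|\eta\|_{H^1}$. Therefore
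\begin{equation}\label{Yineq}
Y'+\frac\nu2\|\nabla\eta\|_2^2+\frac\alpha6\|\zeta\|_3^3\leq C(1+Y)^2.
\end{equation}
Suppose that $Y(t_0)\leq R$ for some $t_0\geq0$, and let $I=(t_0,t_0+1]$. Integrating \eqref{ent} from $t_0$ gives $\int_IY\dd t\leq C(R)$. Gronwall's lemma, applied to \eqref{Yineq}, yields
\begin{equation}\label{YR}
\sup_IY+\int_I\big(\|\nabla\eta\|_2^2+\|\zeta\|_3^3\big)\dd t\leq C(R).
\end{equation}

\textbf{Boundedness of the vorticities.}
We keep the assumption $Y(t_0)\leq R$. By \eqref{YR}, both velocities are bounded in $L^{15}$ on $I$. The flux $\vf=\lambda\FF^\perp-\eta\uu$ in \eqref{eta} thus satisfies
\begin{equation}\label{flux}
\|\vf\|_{5/2}\leq C(R)\big(\|\zeta\|_3+\|\eta\|_3\big)\quad\text{on }I.
\end{equation}
For $t_0\leq t_1<t\leq t_0+1$, Duhamel's formula and \eqref{heat} give
\begin{equation}\label{Duh}
\|\eta(t)\|_\infty\leq C(R)(t-t_1)^{-1/2}+C\int_{t_1}^t(t-t')^{-9/10}\|\vf(t')\|_{5/2}\dd t'.
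\end{equation}
Taking $t_1=t_0$, integrating in $t$ and using \eqref{YR} and \eqref{flux}, we find $\int_I\|\eta\|_\infty\dd t\leq C(R)$.

Let $z=\|\zeta\|_p$ and $\alpha_p=\alpha(1-1/p)$. Since $\|\zeta\|_{p+1}\geq z$, inequality \eqref{Lp} gives $z'\leq\alpha_pz(\|\eta\|_\infty-z)$. Hence $\tilde z=z\exp(-\alpha_p\int_{t_0}^t\|\eta\|_\infty)$ satisfies $\tilde z'\leq-\alpha_p\tilde z^2$. We integrate and let $p\to\infty$ to obtain
\begin{equation}\label{zinf}
\|\zeta(t)\|_\infty\leq C(R)\min\big\{\|\zeta(t_0)\|_\infty,(t-t_0)^{-1}\big\},\qquad t\in I.
\end{equation}

Next, suppose that $\|\zeta\|_\infty\leq R'$ on an interval $(t_1,t_2]\subset I$. Let $K$ be the supremum of $(t-t_1)^{1/2}\|\eta(t)\|_\infty$ on this interval. By \eqref{YR}, $\|\eta\|_3\leq C(R)\|\eta\|_\infty^{1/3}$. Then \eqref{flux} and \eqref{Duh} give $K\leq C(R,R')(1+K^{1/3})$, that is,
\begin{equation}\label{einf}
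\|\eta(t)\|_\infty\leq C(R,R')(t-t_1)^{-1/2},\qquad t\in(t_1,t_2].
\end{equation}

Now let $0<\tau\leq1$ and $t\geq\tau$. By \eqref{Yint}, there is $t_0\in[t-\frac\tau2,t-\frac\tau4]$ with $Y(t_0)\leq C(\tau)$. We apply \eqref{zinf}, and then \eqref{einf} with $t_1=t-\frac\tau8$ and $t_2=t$. This proves \eqref{smoothing} for the regularized problem, uniformly in $\eps$. In particular, $T_\eps=\infty$ by \eqref{CZ}.
\medskip

\textbf{Behavior near the initial time.}
From now on the constants may also depend on $\|\zeta_0\|_{\mathcal M}$. Let $t\leq1$. Lemma \ref{prod}, together with \eqref{Eb}, \eqref{L1} and \eqref{logY}, gives
$$
\int_0^t\!\!\int|\zeta||\uu|\dd x\dd t'\leq C\Big(\int_0^t\|\uu\|_{H^1}^2\dd t'\Big)^{\frac12}\Big(\int_0^t\ln(e+Y)\dd t'\Big)^{\frac12}\leq Ct^{1/4}.
$$
By \eqref{FL1}, the same bound holds with $\ww$ in place of $\uu$. For $\varphi\in C^\infty(\T)$, the function $f=\zeta-\varphi$ solves
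$$
\partial_tf+\dv\big(f\vb+(|\zeta|-|\varphi|)\va\big)-\eps\Delta f=\eps\Delta\varphi-\vb\cdot\nabla\varphi-\va\cdot\nabla|\varphi|-\alpha|\varphi|(\zeta-\eta).
$$
We multiply by $\sgn f$ and use \eqref{Kato}. The flux vanishes where $f=0$, so $\sgn f$ passes inside the divergence. We then test with $\chi\in C^\infty(\T)$, $0\leq\chi\leq1$. Since $|\va|+|\vb|\leq C(|\uu|+|\ww|)$, we arrive at
\begin{equation}\label{init}
\int\chi|\zeta(t)-\varphi|\dd x\leq\int\chi|j_\eps*\zeta_0-\varphi|\dd x+C(\varphi,\chi)\,t^{1/4},\qquad 0<t\leq1.
\end{equation}

\subsection{Proof of Theorem \ref{weak}: passage to the limit}
We restore the superscript $\eps$. All limits are taken along a suitable subsequence.
\medskip

\textbf{Convergence of the velocities.}
By \eqref{FL1}, \eqref{Eb} and \eqref{L1}, the time derivatives of $\uu^\eps$ and $\vv^\eps$ are bounded in $L^2(0,T;H^{-3})$. Hence $(\uu^\eps,\vv^\eps)$ converges weakly in $L^2$, locally uniformly in $t\geq0$, to a weakly continuous pair $(\uu,\vv)$ that satisfies \eqref{IC}. By \eqref{smoothing} and \eqref{CZ}, the convergence is uniform on $\T\times[\tau,T]$. Since $E(\uu(t),\vv(t))\leq E_0$, the limit is also strongly continuous at $t=0$. Thus (i), (ii) and \eqref{smoothing} hold.

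By \eqref{Yineq}, $\uu^\eps$ is bounded in $L^2(\tau,T;H^2)$. Interpolation gives $\eta^\eps\to\eta$ in $L^2(\T\times(\tau,T))$. Also, $\partial_t\uu^\eps$ and $\partial_t\vv^\eps-\eps\Delta\vv^\eps$ are bounded in that space. Therefore
\begin{equation}\label{cH1}
\va,\ \vb,\ \vc_\pm\in H^1_{\rm loc}(\T\times(0,\infty)).
\end{equation}

It remains to prove that $\zeta^\eps$ converges strongly. We may assume that $\zeta^\eps$ generates a Young measure $\sigma_{x,t}$ on $\T\times(0,\infty)$, and that $\mu^\eps$ converges weakly to a finite measure $\mu$ on this open set. Define
$$
P_\pm=\int_{\mathbb{R}}s^\pm\dd\sigma_{x,t}(s),\qquad
d_\pm=\iint_{\mathbb{R}^2}|s^\pm-\tilde s^\pm|\dd\sigma_{x,t}(s)\dd\sigma_{x,t}(\tilde s),\qquad
D(t)=\int(d_++d_-)\dd x.
$$
These functions are locally bounded for $t>0$. By \eqref{pm} and \eqref{L1},
\begin{equation}\label{Peq}
\zeta=P_+-P_-,\qquad0\leq d_\pm\leq2P_\pm,\qquad D\leq2\|\zeta_0\|_{\mathcal M},\qquad
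\partial_tP_\pm+\dv(P_\pm\vc_\pm)=-\mu.
\end{equation}
Since $|s-\tilde s|=|s^+-\tilde s^+|+|s^--\tilde s^-|$, the Young measure is a Dirac mass almost everywhere if $D=0$. We now prove that this is the case.
\medskip

\textbf{Damping of the oscillations.}
We claim that the distributions
$$
\mathcal T_\pm=\partial_td_\pm+\dv(d_\pm\vc_\pm)+\alpha P_\pm d_\pm
$$
satisfy
\begin{equation}\label{damp}
\mathcal T_++\mathcal T_-\leq0,\qquad\mathcal T_\pm\leq2\mu\qquad\text{in }\T\times(0,\infty).
\end{equation}

Let $(\theta_+,\theta_-)$ be one of the pairs $(1,1)$, $(1,0)$, $(0,1)$. In the next computation, $s=\zeta^\eps(x,t)$ and $z=\theta_+s^+-\theta_-s^-$. The symbols $\va,\vb,\eta,\mu$ refer to the regularized solution with viscosity $\eps$ at $(x,t)$. A tilde marks the same quantities for the solution with viscosity $\tilde\eps$ at $(y,t)$. By \eqref{pm},
$$
\partial_tz+\dv_x(z\vb+|z|\va)-\eps\Delta_xz=(\theta_--\theta_+)\mu.
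$$
Set $f=z-\tilde z$ and $q=\sgn(f)(|z|-|\tilde z|)$. We subtract the equation for $\tilde z$ and apply \eqref{Kato} with $L=\eps\Delta_x+\tilde\eps\Delta_y$. This gives
\begin{multline}\label{double}
\partial_t|f|+\dv_x(|f|\vb+q\va)+\dv_y(|f|\tilde\vb+q\tilde\va)-L|f|\\
\leq\sgn(f)\big(|z|\dv\tilde\va-|\tilde z|\dv\va\big)+|\theta_+-\theta_-|(\mu+\tilde\mu).
\end{multline}
Checking the possible signs of $s$ and $\tilde s$, we see that
\begin{gather*}
|f|=\theta_+|s^+-\tilde s^+|+\theta_-|s^--\tilde s^-|,\qquad
q=\theta_+|s^+-\tilde s^+|-\theta_-|s^--\tilde s^-|,\\
\sgn(f)(|z|\tilde s-|\tilde z|s)=-(\theta_++\theta_-)(s^+\tilde s^-+s^-\tilde s^+).
\end{gather*}
By \eqref{ab}, the first term on the right-hand side of \eqref{double} is therefore at most
\begin{equation}\label{source}
-\alpha(\theta_++\theta_-)(s^+\tilde s^-+s^-\tilde s^+)-\alpha q\eta+\alpha|z||\eta-\tilde\eta|.
\end{equation}

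We test \eqref{double} with $\psi(x,t)j_\delta(x-y)$, where $0\leq\psi\in C_c^\infty(\T\times(0,\infty))$, and we use \eqref{source}. We let first $\eps\to0$ and then $\tilde\eps\to0$. The term with $L$ disappears. The coefficients $\va,\vb,\eta$ converge strongly, and from now on these symbols and $\mu$ denote the limits again. Each continuous function $h(s,\tilde s)$ is replaced by
$$
\langle h\rangle(x,y,t)=\iint_{\mathbb{R}^2}h(s,\tilde s)\dd\sigma_{x,t}(s)\dd\sigma_{y,t}(\tilde s).
$$

We now set $y=x-\delta x'$ and let $\delta\to0$. For fixed $x'$, the functions $\langle h\rangle(x,x-\delta x',t)$ are locally bounded and converge to $\langle h\rangle(x,x,t)$ in $L^2_{\rm loc}$. For polynomials $h$ this follows from the continuity of translations, and for general $h$ by uniform approximation. This identifies the limit of all the terms in which $j_\delta$ is not differentiated. The term containing $\nabla j_\delta$ and $\va$ appears on the right-hand side as
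$$
\iiint\psi(x,t)\,\nabla j(x')\cdot\frac{\va(x,t)-\va(x-\delta x',t)}{\delta}\,\langle q\rangle(x,x-\delta x',t)\dd x'\dd x\dd t.
$$
The difference quotients converge in $L^2_{\rm loc}$ by \eqref{cH1}, and $\int_{\mathbb{R}^2}\nabla j\otimes x'\dd x'=-\mathrm{Id}$. So this term tends to
$$
-\iint\psi\,\langle q\rangle\dv\va\dd x\dd t=-\alpha\iint\psi\,(\zeta-\eta)(\theta_+d_+-\theta_-d_-)\dd x\dd t.
$$
The analogous term with $\vb$ tends to zero, because $\dv\vb=0$. The part containing $\eta$ cancels the contribution of the second term in \eqref{source}, and the contribution of the third term vanishes. We are left with
$$
\sum_\pm\theta_\pm\Big[\partial_td_\pm+\dv(d_\pm\vc_\pm)+\alpha\big(\pm\zeta d_\pm+2P_+P_-\big)\Big]\leq2|\theta_+-\theta_-|\,\mu.
$$
By \eqref{Peq},
$$
\pm\zeta d_\pm+2P_+P_-=P_\pm d_\pm+P_\mp(2P_\pm-d_\pm)\geq P_\pm d_\pm.
$$
The three choices of $(\theta_+,\theta_-)$ give \eqref{damp}.

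Integrating the first inequality in \eqref{damp} over $\T$ and using \eqref{Peq}, we conclude that
\begin{equation}\label{mono}
D\text{ is essentially nonincreasing on }(0,\infty),\qquad d_\pm\in L^2(\T\times(0,\infty)).
\end{equation}

\textbf{No oscillations come from the initial datum.}
Fix one of the two signs and drop it from the notation. For $\kappa>0$, let
$$
\Psi(d,P)=\frac d{1+\kappa P},\qquad\vartheta=\frac{\kappa P}{1+\kappa P}.
$$
On the set $0\leq d\leq2P$ we have
\begin{equation}\label{Psi}
0\leq\Psi\leq\min\Big\{d,\frac2\kappa\Big\},\qquad0\leq\partial_d\Psi\leq1,\qquad0\leq-\partial_P\Psi\leq1,\qquad
\Psi-d\,\partial_d\Psi-P\partial_P\Psi=\vartheta\Psi.
\end{equation}
We mollify in space and time the inequality $\mathcal T\leq2\mu$ and the equation for $P$. By \eqref{cH1} and Lemma \ref{DPL}-(1),
$$
\partial_td_n+\dv(d_n\vc)\leq2\mu_n-\alpha(Pd)_n+o(1),\qquad
\partial_tP_n+\dv(P_n\vc)=-\mu_n+o(1),
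$$
where the errors tend to zero in $L^1_{\rm loc}$. We still have $0\leq d_n\leq2P_n$. We apply the chain rule to $\Psi(d_n,P_n)$, use \eqref{Psi} and let $n\to\infty$. For either sign, $\dv\vc\leq\alpha(P+|\eta|)$. Hence $\Psi=\Psi(d,P)$ satisfies
$$
\partial_t\Psi+\dv(\Psi\vc)\leq3\mu-\alpha P\Psi+\vartheta\Psi\dv\vc\leq3\mu+\alpha\vartheta d\,|\eta|.
$$
For almost all $0<\tau<t$, it follows that
\begin{equation}\label{Psiint}
\int\Psi(t)\dd x\leq\int\Psi(\tau)\dd x+3\mu(\T\times(0,t])+\alpha\int_0^t\!\!\int\vartheta d\,|\eta|\dd x\dd t'.
\end{equation}

We show that the first term on the right tends to zero as $\tau\to0$ outside a null set. Let $\varphi$ and $\chi$ be as in \eqref{init}. Since $d\leq2\int_{\mathbb{R}}|s-\varphi(x)|\dd\sigma_{x,t}(s)$, we deduce from \eqref{init} and \eqref{Psi} that
$$
\operatorname*{ess\,lim\,sup}_{\tau\to0}\int\Psi(\tau)\dd x\leq2\int\chi\dd|\zeta_0-\varphi|+\frac2\kappa\int(1-\chi)\dd x.
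$$
The right-hand side can be made arbitrarily small. Indeed, we take $\varphi$ close in $L^1$ to the absolutely continuous part of $\zeta_0$. We then choose a compact null set that carries nearly all the mass of the singular part of $|\zeta_0|$. We take $\chi=0$ on this set and $\chi=1$ outside a neighborhood of small measure.

We let $\tau\to0$ in \eqref{Psiint}, and then $\kappa\to0$ along a sequence. By \eqref{Eb} and \eqref{mono}, the function $d\,|\eta|$ is integrable on $\T\times(0,t)$. The last term in \eqref{Psiint} thus vanishes by dominated convergence. Adding the results for the two signs, we obtain
$$
D(t)\leq6\mu(\T\times(0,t])\qquad\text{for almost every }t>0.
$$
The measure $\mu$ is finite, so the right-hand side tends to zero as $t\to0$. Since $D$ is nonnegative and nonincreasing, $D=0$.
\medskip

\textbf{Conclusion.}
The Young measure is a Dirac mass, so $\zeta^\eps\to\zeta$ in measure on $\T\times(\tau,T)$. By \eqref{smoothing}, both vorticities converge in $L^r(\T\times(\tau,T))$ for every $r<\infty$. We can now pass to the limit in the momentum equations and in \eqref{EIe}. This gives (iii) and (iv), and Theorem \ref{weak} is proved. \hfill$\square$

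\section{The HVBK System: Strong Solutions}\label{S4}

We now consider vortices of one sign. Since $\overline{\zeta_0}=2\Omega$, the first theorem is of interest when $\Omega>0$. Its hypothesis is the one-sided bound $\curl\vv_0\geq-2\Omega$, and it allows regions free of vortices.

\begin{theorem}[Uniqueness and global regularity]\label{strong}
Let $\uu_0\in\Hs\cap H^1$ and $\vv_0\in\Hs$, with $0\leq\zeta_0\in L^\infty$.
\begin{itemize}
\item[(1)] The entropy solution of \eqref{HVBK}-\eqref{IC} is unique. With a constant depending on the data, it satisfies
\begin{equation}\label{strongb}
\|\zeta(t)\|_\infty+\|\eta(t)\|_2\leq C,\qquad\|\eta(t)\|_\infty\leq C(1+t^{-1/2})\qquad\text{for all }t>0.
\end{equation}
\item[(2)] Let $k\geq2$ be an integer. If $\uu_0,\vv_0\in H^{k+1}$, then for all $T>0$
$$
\uu,\vv\in L^\infty(0,T;H^{k+1}),\qquad\uu\in L^2(0,T;H^{k+2}).
$$
If the data are smooth, the solution is smooth on $\T\times[0,\infty)$.
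\end{itemize}
\end{theorem}

\begin{theorem}[Loss of continuity]\label{shock}
Let $\uu_0\in\Hs\cap H^1$ and $\vv_0\in\Hs$. Assume that $\zeta_0$ is continuous, that $\zeta_0\neq0$ almost everywhere, and that
\begin{equation}\label{cond}
\|\eta_0\|_1<\|\zeta_0\|_1.
\end{equation}
Then, for every $T>0$, problem \eqref{HVBK}-\eqref{IC} has no distributional solution on $(0,T)$ with
$$
\uu\in C([0,T];H^1),\qquad\vv\in C([0,T];\Hs),\qquad\zeta\in C(\T\times[0,T]).
$$
In particular, no entropy solution has $\zeta\in C(\T\times[0,T])$.
\end{theorem}

\begin{remark}\label{iff}
Suppose that $\eta_0\geq0$, as happens for $\uu_0=\bm0$. Then $\|\eta_0\|_1=2\Omega=\overline{\zeta_0}$, so \eqref{cond} holds exactly when $\zeta_0$ is negative somewhere. Consider smooth data of this kind for which $\{\zeta_0=0\}$ is a null set. This last condition is automatic if $\zeta_0$ is analytic and not identically zero. The two theorems give a dichotomy. Either $\zeta_0\geq0$ and the solution is smooth for all time, or there is no classical solution on any time interval.
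\end{remark}

\subsection{Proof of Theorem \ref{strong}}
The constants in this proof depend on the data. We set $M(t)=1+t^{-1/2}$.
\medskip

\textbf{Sign and bounds up to the initial time.}
Every entropy solution satisfies $\|\zeta(t)\|_1\leq\|\zeta_0\|_1=2\Omega=\overline{\zeta(t)}$. Hence $\zeta\geq0$. The same argument and \eqref{L1} give $\zeta^\eps\geq0$.

We apply \eqref{YR}, \eqref{zinf} and \eqref{einf} with $t_0=t_1=0$, and \eqref{smoothing} with $\tau=1$. This proves \eqref{strongb} for the regularized solutions, and hence for the solution $(\uu,\vv)$ of Theorem \ref{weak}. By \eqref{CZ} and the embedding $W^{1,4}\subset L^\infty$, these solutions also satisfy
\begin{equation}\label{Mb}
\|\nabla\uu\|_r+\|\nabla\vv\|_r\leq CrM\quad(r\geq2),\qquad
\|\ww\|_\infty^2\leq C(1+\|\eta\|_2\|\eta\|_\infty)\leq CM.
\end{equation}

\textbf{Uniqueness.}
We adapt the argument of Yudovich \cite{Y}; see \cite{Du} for energy estimates of this type in vortex models. Let $(\uu_1,\vv_1)$ be any entropy solution with the same data. Set
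$$
\tilde\uu=\uu_1-\uu,\qquad\tilde\vv=\vv_1-\vv,\qquad\tilde\ww=\tilde\uu-\tilde\vv,\qquad
h=|\tilde\uu|^2+\lambda|\tilde\vv|^2,\qquad X=\|h\|_1.
$$
Both superfluid vorticities are nonnegative, so
$$
\FF_1-\FF=\zeta_1(\alpha\tilde\ww-\beta\tilde\ww^\perp)+(\curl\tilde\vv)\,\vg,\qquad\vg=\alpha\ww-\beta\ww^\perp.
$$
For $t>0$ we may test the equations for the differences with $\tilde\uu$ and $\lambda\tilde\vv$. We obtain
\begin{multline*}
\frac12X'+\nu\|\nabla\tilde\uu\|_2^2+\lambda\alpha\int\zeta_1|\tilde\ww|^2\dd x\\
=-\int(\tilde\uu\cdot\nabla\uu)\cdot\tilde\uu\dd x-\lambda\int(\tilde\vv\cdot\nabla\vv)\cdot\tilde\vv\dd x
+\lambda\int(\curl\tilde\vv)\,\vg\cdot(\tilde\vv-\tilde\uu)\dd x.
\end{multline*}
In the last term we must remove the derivative from $\tilde\vv$. We use $\vg\cdot\tilde\vv=\vg^\perp\cdot\tilde\vv^\perp$ and the identity $(\curl\tilde\vv)\tilde\vv^\perp=\dv(\tilde\vv\otimes\tilde\vv)-\frac12\nabla|\tilde\vv|^2$. Integration by parts gives
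$$
\Big|\int(\curl\tilde\vv)\,\vg\cdot(\tilde\vv-\tilde\uu)\dd x\Big|\leq C\int|\nabla\vg|\,h\dd x+C\|\vg\|_\infty\|\tilde\vv\|_2\|\nabla\tilde\uu\|_2.
$$
By \eqref{Mb} and the inequalities of Young and H\"older, for every $r\geq2$,
$$
X'\leq C\int(|\nabla\uu|+|\nabla\vv|)h\dd x+CMX\leq CrMX^{1-2/r}\|h\|_2^{2/r}.
$$
Here $X\leq\|h\|_2\leq C(1+Y+Y_1)$, where $Y_1=\|\eta_1\|_2^2+\|\zeta_1\|_2^2$. At times when $X>0$, we take $r=2+\ln(\|h\|_2/X)$. Fix $A\geq1$ such that $X\leq A/e$ for all times. Then
$$
X'\leq\Gamma X\ln\frac AX,\qquad\Gamma=CM\big(\ln(e+Y)+\ln(e+Y_1)\big).
$$
Estimates \eqref{Yint} and \eqref{logY} hold for both solutions, so $\Gamma\in L^1(0,T)$. Since $X$ is continuous and $X(0)=0$, Lemma \ref{ODE2}-(2) gives $X=0$.
\medskip

\textbf{Higher-order estimates.}
Since $\zeta^\eps\geq0$, the regularized solution solves a semilinear heat system with a polynomial nonlinearity. It is therefore smooth. We omit $\eps$ and set $Z=e+\|\eta\|_{H^k}^2+\|\zeta\|_{H^k}^2$. The flux in \eqref{zeta} is now $\zeta\vc_+$. Taking the $H^k$ inner product of the vorticity equations with $\eta$ and $\zeta$, and using \eqref{Moser}, we find
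$$
Z'+\nu\|\nabla\eta\|_{H^k}^2\leq C\big(M+\|\nabla\uu\|_\infty+\|\nabla\vv\|_\infty\big)Z+C\|\FF\|_{H^k}^2.
$$
By \eqref{Moser}, \eqref{strongb} and \eqref{Mb}, we have $\|\FF\|_{H^k}^2\leq CMZ$. By \eqref{BKM}, we have $\|\nabla\uu\|_\infty+\|\nabla\vv\|_\infty\leq CM\ln Z$. Hence
$$
Z'+\nu\|\nabla\eta\|_{H^k}^2\leq CMZ\ln Z.
$$
Lemma \ref{ODE2}-(1) bounds $Z$ on $[0,T]$ uniformly in $\eps$, and an integration bounds $\nabla\eta$ in $L^2(0,T;H^k)$. These bounds pass to the limit. If the data are smooth, they hold for every $k$, and smoothness in time follows from the equations. \hfill$\square$

\subsection{Proof of Theorem \ref{shock}}
Suppose that such a solution exists. We show that the set $\{\zeta(t)\neq0\}$ would have measure greater than one.

Choose a smooth $\Theta:\mathbb{R}\to[0,1]$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. Let $S_n(s)=\Theta(ns)$, and define $Q_n$ and $G_n$ by \eqref{QG}. On the open set $\{\pm\zeta>0\}$, equation \eqref{zeta} reads $\partial_t\zeta+\dv(\zeta\vc_\pm)=0$. On both sets, Lemma \ref{DPL}-(2) and \eqref{ab} give
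$$
\partial_tS_n(\zeta)+\dv\big(S_n(\zeta)\vb+Q_n(\zeta)\va\big)=\alpha G_n(\zeta)(\eta-\zeta).
$$
This identity is trivial on the open set $\{|\zeta|<1/n\}$. It therefore holds on all of $\T\times(0,T)$, and we integrate it over $\T\times(0,t)$.

The functions $G_n(s)=\sgn(s)\big(ns\Theta'(ns)-\Theta(ns)\big)$ are uniformly bounded and converge pointwise to $-\sgn s$. Moreover, $S_n\leq1$ and $S_n(\zeta_0)\to1$ almost everywhere. Letting $n\to\infty$, we find
$$
1\geq1+\alpha\int_0^t\!\!\int\big(|\zeta|-\eta\sgn\zeta\big)\dd x\dd t'\geq1+\alpha\int_0^t\big(\|\zeta\|_1-\|\eta\|_1\big)\dd t'.
$$
The last integrand is continuous in time, and it is positive at time zero by \eqref{cond}. This is a contradiction for small $t$.

Finally, suppose that an entropy solution has $\zeta\in C(\T\times[0,T])$. Then $\uu$ is a Leray solution of the two-dimensional Navier-Stokes equations, with datum in $H^1$ and force in $L^\infty(0,T;L^2)$. Hence $\uu\in C([0,T];H^1)$, and the first part applies. \hfill$\square$

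\section{The Rotating HVBK System: Long-Time Behavior}\label{S5}

The mean velocity of the mixture is $\UU=(\overline\uu+\lambda\overline\vv)/(1+\lambda)$. By \eqref{HVBK}, it solves $\UU'=-2\Omega\UU^\perp$. Thus $|\UU|$ is constant, and $\UU=\bm0$ for data with zero total momentum.

\begin{theorem}[Exponential relaxation]\label{long}
Let $\Omega>0$.
\begin{itemize}
\item[(1)] There is $\gamma>0$, depending only on $\nu,\lambda,\alpha,\Omega$, such that every entropy solution satisfies
$$
\|\uu(t)-\UU(t)\|_2+\|\vv(t)-\UU(t)\|_2\leq Ce^{-\gamma t},\qquad t\geq0,
$$
with $C$ depending on the solution.
\item[(2)] If the data are smooth and $\zeta_0>0$, then $\uu-\UU$ and $\vv-\UU$ decay exponentially in every Sobolev norm.
\end{itemize}
\end{theorem}

\begin{proof}
Set $\xi=\eta-2\Omega$ and $\omega=\zeta-2\Omega$. Both functions have zero mean.
\medskip

\textbf{Lower-order estimate.}
The relative energy is
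$$
\mathcal E=E(\uu-\UU,\vv-\UU)=\frac12\|\uu-\overline\uu\|_2^2+\frac\lambda2\|\vv-\overline\vv\|_2^2+\frac{\lambda}{2(1+\lambda)}|\overline\ww|^2.
$$
It differs from $E(\uu,\vv)$ by the constant $\frac12(1+\lambda)|\UU|^2$, so it satisfies \eqref{EL}. The relative entropy $H=\int S_0(\zeta)\dd x-S_0(2\Omega)$ satisfies $0\leq H\leq\frac12\|\omega\|_2^2$, because $0<S_0''\leq1$.

Write $G_0(\zeta)-G_0(2\Omega)=\ell(\zeta)\omega$, where $\ell(s)$ is the mean of $|r|/(1+|r|)$ between $2\Omega$ and $s$. Since $\Omega>0$, the function $\ell$ is continuous and positive, and it tends to one at infinity. Hence $0<\ell_0\leq\ell\leq1$ for some $\ell_0=\ell_0(\Omega)$. Integrating \eqref{EI}, we obtain
$$
H'\leq\alpha\int\ell(\zeta)\,\omega(\xi-\omega)\dd x\leq\frac\alpha2\|\xi\|_2^2-\frac{\alpha\ell_0}2\|\omega\|_2^2.
$$
Therefore $\mathcal L=\mathcal E+\frac\nu\alpha H$ satisfies, in the sense of distributions on $(0,\infty)$,
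$$
\mathcal L'+\mathcal D\leq0,\qquad
\mathcal D=\frac\nu2\|\nabla\uu\|_2^2+\frac{\nu\ell_0}2\|\nabla\vv\|_2^2+\lambda\alpha\int|\zeta||\ww|^2\dd x.
$$

By Poincar\'e's inequality, $\mathcal L\leq C(\mathcal D+|\overline\ww|^2)$. If $\|\omega\|_2^2\leq\Omega^2/2$, the set $\{\zeta\geq\Omega\}$ has measure at least $1/2$. Integrating $|\overline\ww|^2$ over this set gives
$$
\frac12|\overline\ww|^2\leq\frac2\Omega\int|\zeta||\ww|^2\dd x+2\|\ww-\overline\ww\|_2^2\leq C\mathcal D.
$$
If instead $\|\omega\|_2^2>\Omega^2/2$, then $\mathcal D\geq\nu\ell_0\Omega^2/4$. In both cases $\mathcal D\geq2\gamma\min\{1,\mathcal L\}$, with $\gamma$ independent of the data. Thus $\mathcal L\leq1$ after a finite time, and from then on $\mathcal L'\leq-2\gamma\mathcal L$. This proves (1).
\medskip

\textbf{Uniform convergence of the vorticities.}
Under the assumptions of (2), the solution is smooth by Theorem \ref{strong}. The constants now depend on the data. Interpolating between (1) and the $W^{1,4}$ bound given by \eqref{smoothing}, we get
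$$
\|\uu-\UU\|_\infty+\|\vv-\UU\|_\infty\leq Ce^{-ct}.
$$
Equation \eqref{eta} can be written as
$$
\partial_t\xi+\UU\cdot\nabla\xi-\nu\Delta\xi=\dv\big(\lambda\FF^\perp-\eta(\uu-\UU)\big).
$$
The flux on the right is bounded by $Ce^{-ct}$, and the drift $\UU$ can be removed by a translation. Since $\xi$ has zero mean, Duhamel's formula gives $\|\xi\|_\infty\leq Ce^{-ct}$.

Along the trajectories of $\vc_+$ we have $\dot\zeta=\alpha\zeta(\eta-\zeta)$. Hence $\zeta$ stays positive and
$$
\ddt\frac1\zeta=\alpha-\alpha(2\Omega+\xi)\frac1\zeta.
$$
This equation is linear in $1/\zeta$, and $1/\zeta_0$ is bounded. It follows that $1/\zeta\to1/(2\Omega)$ exponentially and uniformly, so $\|\omega\|_\infty\leq Ce^{-ct}$.
\medskip

\textbf{Higher-order estimates.}
The vorticity equations take the form
\begin{align*}
&\partial_t\xi+\dv(\xi\uu)-\nu\Delta\xi=2\lambda\alpha\Omega(\omega-\xi)+\lambda\dv\big(\omega(\va+\beta\ww)\big),\\
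&\partial_t\omega+\dv(\omega\vc_+)=2\alpha\Omega(\xi-\omega).
\end{align*}
Let $k\geq2$ and $N=\|\xi\|_{H^k}^2+\lambda\|\omega\|_{H^k}^2$. By \eqref{Moser},
\begin{multline*}
N'+\nu\|\nabla\xi\|_{H^k}^2+4\lambda\alpha\Omega\|\xi-\omega\|_{H^k}^2\\
\leq C\big(\|\nabla\uu\|_\infty+\|\nabla\vv\|_\infty+\|\omega\|_\infty^2+\|\ww\|_\infty^2\big)(1+N).
\end{multline*}
The dissipative terms control $cN$ by Poincar\'e's inequality. We apply \eqref{BKM} with $\delta=Ce^{-ct}$ and reduce $c$. This gives
$$
N'+cN\leq Ce^{-ct}(e+N)\ln(e+N).
$$
By Lemma \ref{ODE2}-(1), $N$ is bounded on $[0,\infty)$. Then $N'+cN\leq Ce^{-ct}$, and (2) follows.
\end{proof}

\section{Conclusions and Future Developments}\label{S6}

In two dimensions, the HVBK system does not need an artificial superfluid viscosity. Mutual friction alone provides global solutions for measure vorticities of any sign and makes the vorticity bounded at once. It also preserves smoothness when the vortices have one sign. The following questions remain open.

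$\bullet$ We do not prove uniqueness when $\zeta_0$ changes sign. The argument of Section \ref{S4} uses that $\FF$ is linear in $\zeta$. An $L^1$ argument would seem to require a bound on the total variation of $\zeta$, which we do not have.

$\bullet$ In a container, the vortex velocities $\vc_\pm$ are in general not tangent to the wall. A law for the entry of vortices must then be prescribed, and the estimates above must be adapted to it.

$\bullet$ In three dimensions, stretching and line tension destroy the scalar structure of \eqref{zeta}, and our method does not apply.

\appendix
\section{Some Differential Inequalities}\label{App}

\begin{lemma}\label{ODE1}
Let $0\leq y\in L^\infty_{\rm loc}(t_0,t_1)$, $0\leq g\in L^1(t_0,t_1)$ and $c>0$. If $y'+cy^{4/3}\leq g$ in the sense of distributions, then for almost every $t$
$$
y(t)\leq\Big(\frac3{c(t-t_0)}\Big)^3+\int_{t_0}^{t_1}g\dd t'.
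$$
\end{lemma}
\begin{proof}
By Jensen's inequality, the hypothesis is preserved by mollification. We may thus assume that $y$ is smooth. The function $z=y-\int_{t_0}^tg$ satisfies $z'\leq-c(z^+)^{4/3}$. If $z(t)>0$, then $z>0$ and $(z^{-1/3})'\geq c/3$ on $(t_0,t)$, which gives the claim.
\end{proof}

The last lemma contains the classical logarithmic Gronwall and Osgood inequalities.

\begin{lemma}\label{ODE2}
Let $0\leq\Gamma\in L^1(0,T)$ and $\Lambda(t)=\int_0^t\Gamma\dd t'$. Let $X$ and $Z$ be continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$.
\begin{itemize}
\item[(1)] If $Z\geq e$ and $Z'\leq\Gamma Z\ln Z$, then $Z(t)\leq Z(0)^{\exp\Lambda(t)}$.
\item[(2)] If $0\leq X\leq A/e$ and $X'\leq\Gamma X\ln(A/X)$ on $\{X>0\}$, then $X(t)\leq A\,(X(0)/A)^{\exp(-\Lambda(t))}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), integrate $(\ln\ln Z)'\leq\Gamma$. For (2), suppose that $X(t)>0$ and integrate $(\ln\ln(A/X))'\geq-\Gamma$ backwards from $t$. This shows that $X$ does not vanish on $[0,t]$ and gives the bound.
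\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} L. Ambrosio, E. Mainini, S. Serfaty, \emph{Gradient flow of the Chapman-Rubinstein-Schatzman model for signed vortices}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 217--246.

\bibitem{BKM} J.T. Beale, T. Kato, A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{BK} I.L. Bekarevich, I.M. Khalatnikov, \emph{Phenomenological derivation of the equations of vortex motion in He II}, Sov. Phys. JETP \textbf{13} (1961), 643--646.

\bibitem{CRS} S.J. Chapman, J. Rubinstein, M. Schatzman, \emph{A mean-field model of superconducting vortices}, European J. Appl. Math. \textbf{7} (1996), 97--111.

\bibitem{CE} A. Chodron de Courcel, C. Elbar, \emph{On a repulsion model with Coulomb interaction and nonlinear mobility}, arXiv:2510.16894.

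\bibitem{De} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991), 553--586.

\bibitem{Di} R.J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Rational Mech. Anal. \textbf{88} (1985), 223--270.

\bibitem{DL} R.J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{Du} M. Duerinckx, \emph{Well-posedness for mean-field evolutions arising in superconductivity} (with an appendix written jointly with J. Fischer), Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1267--1319.

\bibitem{E} W. E, \emph{Dynamics of vortex liquids in Ginzburg-Landau theories with applications to superconductivity}, Phys. Rev. B \textbf{50} (1994), 1126--1135.

\bibitem{GGW} A. Giorgini, M. Grasselli, H. Wu, \emph{On the mass-conserving Allen-Cahn approximation for incompressible binary fluids}, J. Funct. Anal. \textbf{283} (2022), 109631.

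\bibitem{HV} H.E. Hall, W.F. Vinen, \emph{The rotation of liquid helium II. II. The theory of mutual friction in uniformly rotating helium II}, Proc. Roy. Soc. London Ser. A \textbf{238} (1956), 215--234.

\bibitem{J} P.C. Jayanti, \emph{Local-in-time analytic solutions for an inviscid model of superfluidity in 3D}, arXiv:2409.09404.

\bibitem{JT} P.C. Jayanti, K. Trivisa, \emph{Global regularity of the 2D HVBK equations}, J. Nonlinear Sci. \textbf{31} (2021); arXiv:2001.09119.

\bibitem{K} S.N. Kru\v{z}kov, \emph{First order quasilinear equations in several independent variables}, Math. USSR Sb. \textbf{10} (1970), 217--243.

\bibitem{LZ} F. Lin, P. Zhang, \emph{On the hydrodynamic limit of Ginzburg-Landau vortices}, Discrete Contin. Dyn. Syst. \textbf{6} (2000), 121--142.

\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

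\bibitem{MB} A.J. Majda, A.L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MZ} N. Masmoudi, P. Zhang, \emph{Global solutions to vortex density equations arising from sup-conductivity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 441--458.

\bibitem{PMGO} C. Peralta, A. Melatos, M. Giacobello, A. Ooi, \emph{Superfluid spherical Couette flow}, arXiv:0805.2061.

\bibitem{PD} B. Perthame, A.-L. Dalibard, \emph{Existence of solutions of the hyperbolic Keller-Segel model}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2319--2335.

\bibitem{SV} S. Serfaty, J.L. V\'azquez, \emph{A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 1091--1120.

\bibitem{SGP} V. Shukla, A. Gupta, R. Pandit, \emph{Homogeneous isotropic superfluid turbulence in two dimensions: inverse and forward cascades in the Hall-Vinen-Bekharevich-Khalatnikov model}, Phys. Rev. B \textbf{92} (2015); arXiv:1409.4537.

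\bibitem{vEM} C.A. van Eysden, A. Melatos, \emph{Spin down of superfluid-filled vessels: theory versus experiment}, arXiv:1108.0478.

\bibitem{Y} V.I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\bibitem{ZDLD} Z. Zhang, I. Danaila, E. L\'ev\^eque, L. Danaila, \emph{Higher-order statistics and intermittency of a two-fluid HVBK quantum turbulent flow}, arXiv:2303.06631.

\end{thebibliography}

\end{document}
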